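# Explicit CSS codes beyond the Blokh–Zyablov exponent and at the random coding exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamada constructed conjugate (CSS) code pairs in polynomial time whose error exponent is half of Forney's. At gap ε from the rate 1−H(W₁)−H(W₂), this exponent is O(ε³). We improve it in two ways.

With polynomial-time decoding of both sides, we more than double the exponent at every rate. For small ε we reach 0.383 times the random coding exponent, whereas the Blokh–Zyablov exponent reaches 1/4. This also improves the bound for classical codes.

With maximum-likelihood decoding, we give deterministic polynomial-time constructions that attain the random coding exponent exactly on an interval of rates, and that attain the second-order rate of random codes.

## 1. Setting and results

Logarithms and entropies are to base q. A *pair* of length M consists of linear codes $L_1,L_2\subseteq\mathbb F_q^M$ with $L_2^\perp\subseteq L_1$. Its *dimension* is $\dim L_1+\dim L_2-M$, and its rate is the dimension divided by M.

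Let $W_1,W_2$ be distributions on $\mathbb F_q$. On side 1, an error $e\sim W_1^M$ occurs. The decoder sees the syndrome $e+L_1$ and must output $e+L_2^\perp$. Side 2 is symmetric. Write $P_j$ for the failure probabilities. The associated CSS code has fidelity at least $1-P_1-P_2$ on a Pauli channel with marginals $W_1,W_2$ [2]. The *exponent* of side j is $\liminf -M^{-1}\log P_j$.

A sequence of pairs is *explicit* if generator matrices can be computed in deterministic time polynomial in M. Numerical parameters used by algorithms are assumed rational, and functions computable. Put

$$R_0=1-H(W_1)-H(W_2),\qquad \sigma_j^2=\operatorname{Var}_{X\sim W_j}\log W_j(X).$$

Let $H_\lambda(W)$ be the Rényi entropy of order $1/(1+\lambda)$. The random coding exponent is [3, 4]

$$E_r(W,r)=\min_P\big[D(P\|W)+(1-r-H(P))^+\big]=\max_{0\le\lambda\le1}\lambda\big(1-r-H_\lambda(W)\big).$$

### Previous results

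Random pairs of rate $r_1+r_2-1$ attain the exponents $E_r(W_j,r_j)$ [1, §4]. At rate $R_0-\varepsilon$, the best common value of these two exponents is asymptotic to

$$E^*(\varepsilon)=\frac{\varepsilon^2}{2(\sigma_1+\sigma_2)^2\ln q}.$$

Hamada's main theorem [1, Theorem 7.1] gives explicit pairs with

$$\text{rate }(r_1+r_2-1)(R_1+R_2-1),\qquad\text{exponents }\tfrac12(1-R_j)E_r(W_j,r_j),\tag{1}$$

and a polynomial-time decoder for one side. In [2] he obtains the same exponents with both sides efficiently decodable, given good inner codes. At rate $R_0-\varepsilon$ the smaller exponent in (1) is $O(\varepsilon^3)$.

Multilevel quantum concatenation has been studied for minimum distance [5, 6]. Quantum polar codes [7] are efficiently decodable and can exploit correlation between the sides, but their error bounds are subexponential. Sparse-graph CSS ensembles under maximum-likelihood decoding are treated in [8].

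For classical codes, the best exponent near capacity that I know of with polynomial-time decoding is the Blokh–Zyablov exponent [9, 10], which improves on Forney's [11]:

$$E_{BZ}(R)=\max_r\ (r-R)\Big/\int_0^r\frac{dx}{E(x)}.$$

Here E is the larger of the random coding and expurgated exponents. At gap y from capacity, $E\sim y^2/(2\sigma^2\ln q)$. So at gap ε,

$$E_{BZ}\sim\max_y\frac{y(\varepsilon-y)}{2\sigma^2\ln q},$$

which is one quarter of $E_r$. Thommesen [12] showed that concatenated codes attain $E_r$ under maximum-likelihood decoding when the inner codes are independent and random. I know of no explicit construction attaining $E_r$.

### New results

**Theorem 1 (all rates, efficient decoding).** Let $0\le\xi_0<\xi_1\le1$, and let $\rho_1,\rho_2\ge0$ be continuous on $[\xi_0,\xi_1]$ with $\rho_1+\rho_2<1$. There are explicit pairs with rate tending to $\int_{\xi_0}^{\xi_1}(1-\rho_1-\rho_2)$, and polynomial-time decoders for both sides, whose exponents are at least

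$$\min_\xi\rho_1(\xi)E_r(W_1,1-\xi)\quad\text{and}\quad\min_\xi\rho_2(\xi)E_r(W_2,\xi)$$

for all $W_1,W_2$. Neither the codes nor the decoders depend on the channels.

Taking $[\xi_0,\xi_1]=[1-r_1,r_2]$ and $\rho_j\equiv1-R_j$ gives (1) without the factor ½. Now fix the channels and suppose that the rate and exponents in (1) are positive. Taking

$$\rho_1(\xi)=(1-R_1)\,E_r(W_1,r_1)/E_r(W_1,1-\xi),$$

and $\rho_2$ likewise, keeps the doubled exponents and strictly increases the rate. Scaling both $\rho_j$ up slightly then more than doubles the exponents.

Theorem 1 is a CSS version of the Blokh–Zyablov bound. The next three theorems go past that bound. Let Φ be the standard normal distribution function, and put

$$\kappa=\int_{-\infty}^\infty\sqrt{\Phi(y)(1-\Phi(y))}\,dy\approx1.615,\qquad\kappa^{-2}\approx0.3835 .$$

The standard inequality $4\Phi(1-\Phi)\le e^{-y^2/2}$ gives $\kappa^{-2}\ge1/\pi>1/4$ without numerical integration.

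**Theorem 2 (efficient decoding beyond Blokh–Zyablov).** Let $W_1,W_2$ have full support, with $R_0>0$. As $\varepsilon\to0$, there are explicit pairs of rate at least $R_0-\varepsilon$, decodable on both sides in polynomial time, with both exponents at least

$$(\kappa^{-2}-o(1))\,E^*(\varepsilon).$$

The same holds for classical linear codes on $W_1$, with $H(W_2)=\sigma_2=0$ in the formulas.

**Theorem 3 (the exact random coding exponent).** Let $\mathcal K$ be a compact set of nonuniform full-support distributions on $\mathbb F_q$. There is $\varepsilon_0>0$ with the following property. Suppose that

$$W_1,W_2\in\mathcal K,\qquad r_1+r_2>1,\qquad 0<1-H(W_j)-r_j<\varepsilon_0\quad(j=1,2).$$

Then there are explicit pairs of every large length, with rate tending to $r_1+r_2-1$, such that maximum-likelihood decoding gives

$$P_j\le q^{-M(E_r(W_j,r_j)-o(1))}\qquad(j=1,2).$$

If $R_0\le\varepsilon_0$, this covers every positive rate at which both random coding exponents are positive. An example is two binary symmetric channels of entropy slightly below ½.

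**Theorem 4 (second-order rate).** Let $W_1,W_2$ have full support, with $R_0>0$, and let $\delta_1,\delta_2\in(0,1)$. There are explicit pairs of every large length M with $P_j\le\delta_j$ under maximum-likelihood decoding and dimension

$$MR_0-\sqrt M\,\big(\sigma_1\Phi^{-1}(1-\delta_1)+\sigma_2\Phi^{-1}(1-\delta_2)\big)-O(\log M).$$

If $W_1$ is a binary symmetric channel, there are also explicit classical linear codes with error at most $\delta_1$ and dimension $M(1-H(W_1))-\sigma_1\sqrt M\,\Phi^{-1}(1-\delta_1)-O(\log M)$.

The classical statement is optimal among all codes up to the $O(\log M)$ term [13]. I do not claim efficient decoders attaining Theorems 3 and 4, and $\varepsilon_0$ is not optimized.

There are two new ideas. Theorem 2 uses inner blocks much shorter than $\varepsilon^{-2}$ and starts them above capacity, with outer codes matched to the Gaussian profile of inner failures. Theorems 3 and 4 use the inner stabilizer to make the difference of two likely errors a small-bias outer symbol. One fixed inner pair then does the work of Thommesen's independent random inner codes.

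We use the following facts about types [4]. There are at most $(n+1)^q$ types of length n. The class $\mathcal T_P$ of type P satisfies

$$(n+1)^{-q}q^{nH(P)}\le|\mathcal T_P|\le q^{nH(P)},\qquad W^n(\mathcal T_P)\le q^{-nD(P\|W)}.$$

We write $\mathcal T_x$ for the type class of a word x.

## 2. The construction

We use a multilevel form of the concatenation in [2]; compare [5, 6]. Write $n=s_1+Jk+s_2$ and $Q=q^k$.

For $A\in GL_n(\mathbb F_q)$, the *side-1 coordinates* of $x\in\mathbb F_q^n$ are the entries of $Ax$. Its *side-2 coordinates* are the entries of $A^{-\mathsf T}x$. Cut the coordinates into a head of length $s_1$, then J levels of length k, then a tail of length $s_2$. Identify each level with $\mathbb F_Q$, using a fixed basis on side 1 and its trace-dual basis on side 2.

Take matrices $A_1,\dots,A_N$, one per block. For each level ℓ take a pair $(D_{1,\ell},D_{2,\ell})$ of length N over $\mathbb F_Q$. On either side, a vector in $(\mathbb F_q^n)^N$ has one *level word* in $\mathbb F_Q^N$ for each ℓ. Define:

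- $L_1$: in side-1 coordinates, all heads vanish and the ℓ-th level word lies in $D_{1,\ell}$ for each ℓ.
- $L_2$: in side-2 coordinates, all tails vanish and the ℓ-th level word lies in $D_{2,\ell}$ for each ℓ.

The two coordinate systems are dual. Hence, in side-1 coordinates, $L_2^\perp$ consists of the vectors with zero heads, level words in $D_{2,\ell}^\perp$, and arbitrary tails. So $(L_1,L_2)$ is a pair of length nN and dimension

$$k\sum_\ell(\dim D_{1,\ell}+\dim D_{2,\ell}-N).\tag{2}$$

The side-1 syndrome reveals the heads of the error and the coset of each level word. It suffices to recover the level words, because the tails lie in $L_2^\perp$. Side 2 is the same with the coordinates read from right to left. We therefore usually treat side 1 and drop the index j.

## 3. An efficient decoder

### Outer codes

We use the following published facts [14, 15, 16]. For square Q and each $i\ge1$, the Garcia–Stichtenoth tower has a function field of genus $g\le Q^{i/2}$ with $Q^{i/2}(\sqrt Q-1)$ rational evaluation places. Generator matrices of its one-point codes are computable in time polynomial in that number of places.

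Restrict to any N of these places, and let $\mathcal A_m$ be the one-point code of degree $m<N$. Then:

- $\dim\mathcal A_m\ge m+1-g$, with equality if $m>2g-2$;
- $\mathcal A_m$ has distance at least $N-m$ and dual distance at least $m-2g+2$;
- coordinatewise products satisfy $\mathcal A_m*\mathcal A_{m'}\subseteq\mathcal A_{m+m'}$.

**Lemma 5.** Let $d_1,d_2\ge1$ and $d_1+d_2+4g<N$. Then $D_1=\mathcal A_{N-d_1-g}$ and $D_2=\mathcal A_{d_2+3g}^\perp$ form a pair of dimension $N-d_1-d_2-4g$. The code $D_j$ has distance at least $d_j+g$. It corrects t errors and f erasures in polynomial time whenever $2t+f<d_j$.

*Proof.* Only the decoding needs proof. We use the standard error-locator method [17]. Put $t=\lfloor(d_j-1-f)/2\rfloor$, and fill the erasures of the received word w arbitrarily. Solve for a nonzero $u\in\mathcal A_{t+f+g}$ that vanishes on the erasures and satisfies

$$u*w\in\mathcal A_{N-d_1+t+f}\quad(j=1),\qquad u*w\in\mathcal A_{d_2+2g-t-f}^\perp\quad(j=2).$$

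The codeword part of w satisfies this condition automatically, and both target codes have distance greater than t. So the condition holds exactly when u vanishes on the errors. Such a u exists because $\dim\mathcal A_{t+f+g}>t+f$. It has at most $t+f+g<d_j+g$ zeros. Erase those positions and solve for the codeword. ∎

The next lemma is a form of Forney's generalized minimum distance decoding [11].

**Lemma 6.** Let D be either code of Lemma 5, with parameter d. Let v lie in a known coset of D, and let scores $\varphi_i:\mathbb F_Q\to\mathbb Z_{\ge0}$ be given. For an integer $\tau\ge1$ put

$$Y_i=\frac1\tau\Big[(\tau-\varphi_i(v_i))^++\max_{w\ne v_i}\varphi_i(w)\Big].$$

If $\sum_iY_i<d$, then v can be found in polynomial time without knowing τ.

*Proof.* For a threshold $h\ge1$, put the symbol w in position i if it is the only symbol with $\varphi_i(w)\ge h$. Otherwise put an erasure. Count an error as 2 and an erasure as 1. Position i then costs at most

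$$\mathbf 1[\varphi_i(v_i)<h]+\mathbf 1\big[\max_{w\ne v_i}\varphi_i(w)\ge h\big].$$

The average of this over $h=1,\dots,\tau$ is at most $Y_i$. So for some threshold, Lemma 5 returns v. It suffices to try the thresholds that occur as scores.

Among the words found, output one with the largest total score. This is v, because any other $v'$ in the coset differs from v in at least d positions, and

$$\sum_i\big(\varphi_i(v_i)-\varphi_i(v_i')\big)\ge\tau\sum_{i:\,v_i\ne v_i'}(1-Y_i)>0.\qquad∎$$

### Inner codes and scores

In Sections 3 and 4, n is large and $k=2\lceil\log n\rceil$, so $\sqrt Q\ge n$. Take a field of the tower with at least $2q^{n^2}$ evaluation places. Discard at most half of them so that N is a multiple of $|GL_n(\mathbb F_q)|$. Then $g/N\le2/(n-1)$.

Let $A_1,\dots,A_N$ run through $GL_n(\mathbb F_q)$ equally often. Using a whole ensemble of inner codes is Justesen's idea, also used in [1, 18]. Exhaustive search within a block takes time polynomial in N.

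Decode the levels in order. Suppose that s coordinates of every block are known when a level is reached. Give each $x\in\mathbb F_q^n$ the score

$$\psi_s(x)=\big\lfloor s-\log\big((n+1)^q|\mathcal T_x|\big)\big\rfloor^+ .$$

Let $\varphi_i(w)$ be the largest score of a word that has the known s coordinates of block i and has symbol w at this level. Apply Lemma 6.

For the analysis, define $Y_i$ using the true earlier coordinates. This agrees with the decoder up to its first failure. Then $Y_i$ depends only on $A_i$ and the error in block i. Let Y be the same variable for a uniform matrix A and $e\sim W^n$. We have

$$Y\le(1-\psi_s(e)/\tau)^++Z/\tau,$$

where Z is the largest score of a word $x\ne e$ that shares the first s coordinates of e.

For $h\ge1$, at most $q^{s-h}$ words have score at least h. Each $x\ne e$ shares those coordinates with probability at most $q^{-s}$. Hence $\Pr(Z\ge h\mid e)\le q^{-h}$, so Z is dominated by an exponential variable of rate $\ln q$. For $0<\theta<\tau$ this gives

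$$\mathbb E\,q^{\theta Y}\le\frac{\mathbb E\,q^{\theta(1-\psi_s(e)/\tau)^+}}{1-\theta/\tau}.\tag{3}$$

**Proposition 7.** Let $\rho_{j,\ell}\ge0$ satisfy $\rho_{1,\ell}+\rho_{2,\ell}\le1-10/n$. Use the outer pairs with $d_{j,\ell}=\lfloor\rho_{j,\ell}N\rfloor+1$. The resulting pair has rate

$$\frac kn\sum_\ell(1-\rho_{1,\ell}-\rho_{2,\ell})-O(1/n).$$

Suppose that at each level of side j there are τ and $\theta>0$ with

$$\theta\rho_{j,\ell}\ge nE+\log\mathbb E\,q^{\theta Y}.\tag{4}$$

Then $P_j\le n\,q^{-nNE}$.

*Proof.* The rate follows from (2) and Lemma 5. The $Y_i$ are independent. Markov's inequality, followed by the AM–GM inequality over the matrices, gives

$$\Pr\Big(\sum_iY_i\ge d\Big)\le q^{-\theta d}\prod_i\mathbb E\,q^{\theta Y_i}\le\big(q^{-\theta\rho}\,\mathbb E\,q^{\theta Y}\big)^N\le q^{-nNE}.$$

Sum over the levels. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

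Let $n\to\infty$, using the smallest admissible field of the tower for each n. Take $s_1=\lceil\xi_0n\rceil$ and $J=\lfloor(\xi_1n-s_1)/k\rfloor$. Give the level that begins after coordinate ξn the parameters $\rho_j(\xi)$, rounded to precision $1/n$. Since $k=o(n)$, the rate tends to the stated integral.

We may assume that the claimed exponent is positive. At a level with s known coordinates, put $\mathcal E=E_r(W,1-s/n)$. Summing over types,

$$\mathbb E\,q^{-\psi_s(e)}\le n^{O(1)}\sum_Pq^{-nD(P\|W)-(s-nH(P))^+}\le n^{O(1)}q^{-n\mathcal E}.$$

Choose $\tau=\lfloor n\mathcal E\rfloor\le n$ and $\theta=\tau-1$. By (3),

$$\mathbb E\,q^{\theta Y}\le\tau\big(1+q^\tau\,\mathbb E\,q^{-\psi_s(e)}\big)\le n^{O(1)}.$$

So (4) holds with $E=\rho\mathcal E-O(n^{-1}\log n)$. At the level indexed by ξ, we have $s/n=\xi$ on side 1 and $s/n=1-\xi-k/n$ on side 2. Uniform continuity of $E_r$ gives the stated exponents. The channel entered only through τ and θ, which the decoder does not use. ∎

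**Remark (expurgation).** Hamada notes that (1) also holds with $\max(E_r,E_{ex})$ and channel-dependent decoders. For full-support channels the same is true of Theorem 1, up to an arbitrarily small loss. Here $z(a)=\sum_x\sqrt{W(x)W(x+a)}$, and $E_{ex}(W,1-s/n)$ is the supremum over $\mu\ge1$ of

$$\mathcal E_\mu=\mu\Big(s/n-\log\sum_az(a)^{1/\mu}\Big).$$

Let $K=4n(n+1)^q$. At each level and side, let C be the kernel of the s known coordinates. Keep only the matrices for which no such C contains a word $c\ne0$ with $|\mathcal T_c|<q^s/K$. At least half of the matrices survive, so expectations at most double. For the remaining types, $|\mathcal T_P|q^{-s}\le K^\mu(|\mathcal T_P|q^{-s})^\mu$. Therefore

$$\mathbb E\sum_{c\in C\setminus0}\prod_iz(c_i)\le2K^\mu q^{-n\mathcal E_\mu}.$$

At a level where $\mathcal E_\mu>E_r$, use $\tau=\lfloor2n\mathcal E_\mu\rfloor$, $\theta=\tau/2$, and the score $\lfloor\tau-\log(\max_{e+C}W^n/W^n(x))\rfloor^+$. Put

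$$\Delta=\log W^n(e)-\max_{c\in C\setminus0}\log W^n(e+c).$$

Then $\tau Y\le(\tau-\Delta)^++1$, and $\mathbb E\,q^{-\Delta/2}\le2K^\mu q^{-n\mathcal E_\mu}$. So $\mathbb E\,q^{\theta Y}\le n^{O(1)}$ for bounded μ, and (4) applies as before.

### Proof of Theorem 2

Fix a large n and let $N\to\infty$ along the tower. Put

$$u=n^{-1/10},\qquad E=\frac{u}{n\ln q},\qquad\Phi(y_0)=u^{3/4}.$$

Then $|y_0|=O(\sqrt{\ln n})$. Take $s_j=nH(W_j)+\sigma_jy_0\sqrt n$, rounded upward by $O(k)$ so that k divides $n-s_1-s_2$. Implied constants depend only on the channels.

Let $\iota(e)=-\log W^n(e)$. This is a sum of n bounded independent variables, each with mean $H=H(W)$ and variance $\sigma^2>0$. Since $|\mathcal T_e|\le1/W^n(e)$, we have $\psi_s(e)\ge\tau$ outside an event of probability

$$\pi=\Pr\big(\iota(e)>s-\tau-q\log(n+1)\big).$$

Write $t=\theta\ln q$. By (3), condition (4) holds whenever $0<t\le\tau/3$ and

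$$\rho\ge\frac{u+\ln(1-\pi+\pi e^t)}t+\frac2\tau.\tag{5}$$

Put $w=s-nH$. We distinguish two kinds of level.

*Near levels: $w\le\sqrt n\ln n$.* Put $y=w/(\sigma\sqrt n)$, $v=\Phi(y)(1-\Phi(y))$ and $\tau=\lceil n^{1/4}\rceil$. The Berry–Esseen theorem gives $\pi=1-\Phi(y)+O(n^{-1/4})$. For $0<t\le1$, Bennett's bound gives

$$\ln(1-\pi+\pi e^t)\le\pi t+\pi(1-\pi)(e^t-1-t)\le\pi t+\tfrac12\pi(1-\pi)t^2(1+t).$$

Take $t=\min(1,\sqrt{2u/v})$. If $t<1$, then $u/t+vt(1+t)/2=\sqrt{2uv}+u$. If $t=1$, the same expression is at most 3u. As $n^{-1/4}\le u$, (5) holds with

$$\rho=1-\Phi(y)+\sqrt{2u\,\Phi(y)(1-\Phi(y))}+O(u).\tag{6}$$

*Far levels: $w>\sqrt n\ln n$.* Take $\tau=\lfloor w/2\rfloor$. Hoeffding's inequality gives $\pi\le e^{-2\gamma w^2/n}$ for a constant $\gamma\in(0,1/10)$. With $t=\gamma w^2/n$ we have $t\le\tau/3$ and $\pi e^t\le u$. So (5) holds with

$$\rho=O(un/w^2+1/w)=O(u).\tag{7}$$

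*Admissibility.* Since $R_0>0$, no level is near for both sides. At a near level, $\Phi(y)\ge u^{3/4}$, so $\sqrt{2u\Phi(y)}+O(u)=o(\Phi(y))$. Hence at every level

$$\rho_{1,\ell}+\rho_{2,\ell}\le1-\tfrac12u^{3/4}\le1-10/n .$$

Proposition 7 therefore gives exponent E on both sides.

*Rate.* The functions $1-\Phi$ and $\sqrt{\Phi(1-\Phi)}$ have bounded variation, so replacing sums over levels by integrals costs $O(k)$. By (6) and (7),

$$s_j+k\sum_\ell\rho_{j,\ell}\le nH+\sigma\sqrt n\Big(y_0+\int_{y_0}^\infty(1-\Phi)+\kappa\sqrt{2u}\Big)+O(u\sqrt n\ln n+\log n).$$

The normal distribution has mean zero, so

$$y_0+\int_{y_0}^\infty(1-\Phi)=\int_{-\infty}^{y_0}\Phi=O(\Phi(y_0))=o(\sqrt u).$$

The error term above is $o(\sqrt{nu})$. Thus the rate is at least

$$R_0-(\kappa+o(1))(\sigma_1+\sigma_2)\sqrt{2E\ln q}.$$

The values $E=n^{-11/10}/\ln q$ tend to zero, and the ratio of consecutive values tends to 1. Choosing n according to ε proves the theorem.

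For classical codes, take $s_2=0$ and $D_{2,\ell}=\mathbb F_Q^N$. Then $L_2^\perp=0$, and the side-1 argument recovers the whole error. ∎

## 5. An inner pair with small bias

From now on there is one level ($J=1$), and all blocks use the same matrix A. On side 1, let $s=s_1$. Let $C\subseteq\mathbb F_q^n$ be the space of words with zero head, and let $B\subseteq C$ be the subspace where the level symbol also vanishes. Define s, C and B symmetrically on side 2. Then $C/B\cong\mathbb F_Q$, and we write $[c]$ for the symbol of $c\in C$. The side-2 spaces are the orthogonal complements of the side-1 spaces, in reverse order.

Fix a nontrivial additive character χ of $\mathbb F_Q$, and put $\widehat G(y)=\sum_vG(v)\chi(yv)$. For the type P of a nonzero word, define

$$G_P(v)=q^s\,\frac{|\{c\in C\cap\mathcal T_P:[c]=v\}|}{|\mathcal T_P|},\qquad\mu_P=\widehat G_P(0).$$

Fix a rational $\eta\in(0,1/q)$. Call P *good* if $\min_aP(a)\ge\eta$ and $|\mathcal T_P|\ge q^{s+\eta n}$.

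**Lemma 8.** There is $\beta=\beta(q,\eta)\in(0,1)$ with the following property. For large n, $s_1,s_2\ge\eta n$ and $k\ge1$, one can find A in deterministic time $q^{O(n)}$ such that, on both sides:

1. $\mu_P\le4(n+1)^q$ for the type P of every nonzero word;
2. $|\widehat G_P(y)-\mathbf 1_{y=0}|\le q^{-\beta n}$ for every good P and every y.

*Proof.* We first analyze a uniformly random flag $B\subseteq C$, and then derandomize.

In a space of dimension d, fix subspaces $U'\subseteq U$ of dimensions $u'\le u$. A uniform flag with $\dim B=b$ and $\dim C=c$ satisfies

$$\Pr(U'\subseteq B,\ U\subseteq C)=\prod_{0\le i<u'}\frac{q^b-q^i}{q^d-q^i}\prod_{u'\le i<u}\frac{q^c-q^i}{q^d-q^i}\le q^{(b-d)u'+(c-d)(u-u')}.\tag{8}$$

*A moment bound.* Let $\nu_0=\lceil1/\eta\rceil+1$. Choose L with $1/q+(1-q\eta)^L\le q^{-1+\eta/2}$, and an even integer $p\ge Lq^{\nu_0}$.

Fix a good P. Let $c_1,\dots,c_p$ be independent and uniform in $\mathcal T_P$, and put $c^*=c_1-c_2+\dots-c_p$. By orthogonality of characters,

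$$X_P:=\sum_y|\widehat G_P(y)|^p=q^{k+ps}\Pr(c_1,\dots,c_p\in C,\ c^*\in B).$$

The *nullity* of the tuple is the dimension of its space of linear relations. By (8), a tuple of nullity ν satisfies the event above with probability at most $q^{-s(p-\nu)}$ over the flag. If $c^*\ne0$, there is a further factor $q^{-k}$. Thus

$$\mathbb EX_P\le\sum_{\nu=0}^pq^{s\nu}\Big(\Pr(\text{nullity }\nu)+q^k\Pr(\text{nullity }\nu,\ c^*=0)\Big).\tag{9}$$

The term $\nu=0$ is at most 1.

There are at most $q^{p^2}$ relation spaces. A relation space of dimension ν determines ν of the vectors from the others. So $\Pr(\text{nullity }\nu)\le q^{p^2}q^{-(s+\eta n)\nu}$. Consequently the first summands in (9) with $\nu\ge1$, and the second summands with $\nu\ge\nu_0$, total $O(q^{-\eta n})$.

It remains to treat $c^*=0$ with $1\le\nu<\nu_0$. Represent the relation space by a $\nu\times p$ matrix of rank ν whose first row is $(1,-1,\dots,-1)$. All its columns are nonzero, and some column occurs at least L times. Select L copies of that column, together with $\nu-1$ further columns that complete it to a basis.

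Condition on all the unselected $c_i$. The relations then determine the sum of the L vectors belonging to the repeated column, and each of the other $\nu-1$ selected vectors.

The uniform distribution on $\mathcal T_P$ is pointwise at most $(n+1)^qP^n$. Also, P is a mixture that gives weight qη to the uniform distribution. So its L-fold convolution is pointwise at most $q^{-1+\eta/2}$. The relations therefore hold with probability at most

$$(n+1)^{qL}\,q^{-n+\eta n/2}\,q^{-s(\nu-1)}.$$

The contribution to (9) is at most $n^{O(1)}q^{k+s-n+\eta n/2}$. Now $n-k-s=\dim B\ge\eta n$; this is where the stabilizer is used. We conclude that

$$\mathbb EX_P\le1+n^{O(1)}q^{-\eta n/2}.$$

*A nonnegative potential.* By (8), $1-q^{-\eta n}\le\mathbb E\mu_P\le1$ for the type P of every nonzero word. For good P put

$$\Delta_P=X_P-p\mu_P+p-1=\sum_{y\ne0}|\widehat G_P(y)|^p+(\mu_P^p-p\mu_P+p-1).$$

The last bracket equals $(\mu_P-1)^2\sum_{i=0}^{p-2}(p-1-i)\mu_P^i$, so it is at least $(\mu_P-1)^2$. For large n, $\mathbb E\Delta_P\le q^{-\eta n/3}$. Hence

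$$\Psi=\sum_{\text{sides}}\Big(\sum_P\mu_P+q^{\lfloor\eta n/3\rfloor}\sum_{P\text{ good}}\Delta_P\Big)$$

has mean at most $4(n+1)^q$. Any flag with $\Psi\le4(n+1)^q$ satisfies property 1. For large n it also has $\Delta_P\le q^{-\eta n/4}$, which gives property 2 with $\beta=\eta/(4p)$.

*Derandomization.* The potential Ψ is a constant plus an explicit rational combination of $q^{O(n)}$ indicators of events of the form (8). Choose a complete flag $F_1\subset\dots\subset F_n$ one step at a time, with $B=F_{s_2}$ and $C=F_{n-s_1}$ on side 1.

Given $F_1,\dots,F_i$, the later spaces form a uniform flag in $\mathbb F_q^n/F_i$. Their orthogonal complements form a uniform flag in $F_i^\perp$. So every conditional probability, on either side, is obtained by checking the containments already decided and applying (8) in one of these two spaces.

At each step, try the at most $q^n$ extensions and keep one that minimizes the conditional mean of Ψ. This takes time $q^{O(n)}$. Finally choose A adapted to the flag. ∎

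Small bias makes every MDS code behave like a random code, in the following sense.

**Lemma 9.** Let $G\ge0$ satisfy $|\widehat G(y)-\mathbf 1_{y=0}|\le b$ for all y, where $(1+b)^N\le2$. Let D be an $[N,N-a]$ MDS code over $\mathbb F_Q$. For $T\subseteq\{1,\dots,N\}$ with $|T|>a$, put

$$S_T=\sum_{v\in D,\ \operatorname{supp}v\subseteq T}\ \prod_{i\in T}G(v_i).$$

Then

$$S_T\le2(Q^{-1}+b)^a\qquad\text{and}\qquad S_T\le2\big(Q^{-a}+b^{|T|-a}\big).$$

*Proof.* The shortened code $D_T$ is MDS of dimension $|T|-a$. Fourier inversion gives $G\le Q^{-1}+b$. Use this bound on a coordinates and sum freely over the others. Since $\sum_vG(v)\le1+b$, the first bound follows.

By Poisson summation,

$$S_T=Q^{-a}\sum_{y\in D_T^\perp}\prod_{i\in T}\widehat G(y_i).$$

The zero word contributes at most $2Q^{-a}$. There are fewer than $Q^a$ other words, and each has weight greater than $|T|-a$. This gives the second bound. ∎

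## 6. Proofs of Theorems 3 and 4

For Theorem 4, take $\mathcal K=\{W_1,W_2\}$.

### Constants and codes

For $W\in\mathcal K$ and $\lambda\in[0,1]$, let $V_\lambda$ be the distribution proportional to $W^{1/(1+\lambda)}$. Let $U_\lambda$ be the law of $X'-X$, where $X,X'\sim V_\lambda$ are independent.

We have $H(U_0)>H(W)$. Indeed, for $\lambda=0$, $H(X'-X)\ge H(X'-X\mid X)=H(W)$. Equality would make all translates of W equal, so W would be uniform.

By compactness there are a rational $\eta>0$ and $\lambda_0\in(0,1]$ such that, for all $W\in\mathcal K$ and $\lambda\le\lambda_0$,

$$H(W)\ge2\eta,\qquad\min_aU_\lambda(a)\ge2\eta,\qquad H(U_\lambda)\ge H(W)+3\eta.$$

Suppose that $|s_j/n-H(W_j)|\le\eta$, and take A from Lemma 8. The type of a word drawn from $U_\lambda^n$ is good except with exponentially small probability, uniformly in W and $\lambda\le\lambda_0$. Define

$$G_\lambda(v)=q^s\sum_{c\in C\setminus0,\ [c]=v}U_\lambda^n(c)=\sum_PU_\lambda^n(\mathcal T_P)\,G_P(v),$$

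where P runs over the types of nonzero words. Apply property 2 of Lemma 8 to the good types and property 1 to the rest. After decreasing β, depending only on $\mathcal K$, we get

$$|\widehat G_\lambda(y)-\mathbf 1_{y=0}|\le b:=q^{-\beta n}\qquad(\lambda\le\lambda_0).$$

For Theorem 4 we also require $\beta<R_0$.

Put $\Gamma=\lceil1/\beta\rceil+1$. Choose $\lambda_1\in(0,\lambda_0]$ and $\eta_1\in(0,\eta]$ such that

$$H_{\lambda_1}(W)-H(W)+\eta_1\le\frac\beta{2\Gamma}\qquad(W\in\mathcal K).\tag{10}$$

Put $\lambda_2=\lambda_1\beta/2$. Both constructions below will have $|s_j/n-H(W_j)|\le\eta_1$ and $k=\Theta(n)$.

Given M, let $n=\lceil K\log M\rceil$ and $N=\lfloor M/n\rfloor$. Take the constant K large enough that $N\le Q$ and $(1+b)^N\le2$. On the fewer than n leftover positions, let $L_1$ be zero and $L_2$ be the whole space. These positions cause no decoding failures, and we ignore them.

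For $a_1+a_2\le N$, let $D_1$ and $D_2^\perp$ be nested Reed–Solomon codes of dimensions $N-a_1$ and $a_2$. Then $D_j$ is MDS with redundancy $a_j$. With

$$m_j=s_jN+ka_j,$$

the pair has dimension $nN-m_1-m_2$. The condition $a_1+a_2\le N$ says exactly that this number is nonnegative. The construction takes time polynomial in M.

### Decomposing the error event

The decoder picks a most probable $\hat e\in e+L_1$. Decoding to the most probable coset can only do better. If the level word of $\hat e-e$ is zero, then $\hat e-e\in B^N\subseteq L_2^\perp$, and decoding succeeds.

Otherwise let T be the support of that level word, so $|T|>a$. The vector equal to e on T and to $\hat e$ elsewhere differs from e by an element of $B^N$. It therefore has the same syndrome, and maximality shows that $\hat e$ is at least as probable as e on T. So the following event occurs.

> $\mathcal F_T$: there are $c_i\in C\setminus0$ for $i\in T$ such that $([c_i])_{i\in T}\in D_T$ and $\prod_{i\in T}W^n(e_i+c_i)\ge\prod_{i\in T}W^n(e_i)$.

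We apply Gallager's bound [3] separately to each T, in the spirit of [12]. Let $\alpha=1/(1+\lambda)$. In the next display, distributions are product distributions on the blocks of T, and c runs over the tuples in $(C\setminus0)^T$ whose symbols lie in $D_T$. Using $1-\alpha\lambda=\alpha$ and then Jensen's inequality,

$$\begin{aligned}\Pr(\mathcal F_T)&\le\sum_eW(e)\Big(\sum_c\frac{W(e+c)^\alpha}{W(e)^\alpha}\Big)^\lambda\\&=q^{\lambda nH_\lambda|T|}\sum_eV_\lambda(e)\Big(\sum_cV_\lambda(e+c)\Big)^\lambda\\&\le\Big(q^{(nH_\lambda-s)|T|}\,S_T\Big)^\lambda,\end{aligned}\tag{11}$$

where $S_T$ is formed from $G_\lambda$.

Call T *small* if $k>\beta n$ and $a<|T|<\Gamma a$. Call every other set with $|T|>a$ *large*.

For small T, we have $Q^{-1}\le b$, and Lemma 9 gives $S_T\le2^{N+1}q^{-\beta na}$. By (10), $(nH_{\lambda_1}-s)|T|\le\beta na/2$. So (11) with $\lambda=\lambda_1$ gives

$$\sum_{T\text{ small}}\Pr(\mathcal F_T)\le2^{2N+1}q^{-\lambda_2ka}.\tag{12}$$

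For large T, Lemma 9 gives

$$S_T\le4Q^{-a}\ \text{ if }|T|\ge\Gamma a,\qquad S_T\le2^{N+1}Q^{-a}\ \text{ if }k\le\beta n.\tag{13}$$

In the first case we used $b^{|T|-a}\le q^{-na}\le Q^{-a}$. In the second we used $b\le Q^{-1}$.

### Proof of Theorem 3

For nonuniform full-support W, the function $H_\lambda(W)$ is strictly increasing in λ. So we may take

$$\varepsilon_0=\min\Big(\eta_1,\ \min_{W\in\mathcal K}\big(H_{\lambda_2}(W)-H(W)\big)\Big)>0.$$

On each side, let λ attain $E_r(W,r)=\lambda(1-r-H_\lambda)>0$. Then

$$H<H_\lambda<1-r<H+\varepsilon_0,$$

and hence $0<\lambda<\lambda_2\le\lambda_0$. Fix a rational $\xi\in(H,H_\lambda)$, and set

$$s=\lfloor\xi n\rfloor,\qquad a=\big\lfloor((1-r)n-s)N/k\big\rfloor .$$

Then $m/M\to1-r$. Since $r_1+r_2>1$, these parameters are admissible, and the rate tends to $r_1+r_2-1$.

Note that $N=o(M)$ and $ka/M\to1-r-\xi$. By (12), the small sets contribute with exponent at least

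$$\lambda_2(1-r-\xi)\ge\lambda(1-r-H_\lambda)=E_r(W,r).$$

For the large sets, use (11) and (13), together with $nH_\lambda-s\ge0$ and $|T|\le N$:

$$\sum_{T\text{ large}}\Pr(\mathcal F_T)\le2^{2N+2}q^{-\lambda(m-nNH_\lambda)}=q^{-M(E_r(W,r)-o(1))}.\qquad∎$$

### Proof of Theorem 4

On each side fix a rational $\xi\in(H-\eta_1,H)$. Put $s=\lfloor\xi n\rfloor$, $\gamma=(H-\xi)/2$ and

$$\vartheta=nNH+\sigma\sqrt{nN}\,\Phi^{-1}(1-\delta)+\log M.$$

Choose a so that $\vartheta+\log M\le m\le\vartheta+O(\log M)$. The pair then has the stated dimension, and $ka=\Theta(M)$. Also $k\ge R_0n>\beta n$, so every large T has $S_T\le4Q^{-a}$.

Let $\mathcal G$ be the event that $W^{nN}(e)\ge q^{-\vartheta}$ and that $W^n(e_i)\le q^{-s-\gamma n}$ for every i. By the Berry–Esseen theorem, the first condition fails with probability at most $\delta-\Omega(M^{-1/2}\log M)$. By Hoeffding's inequality, the second fails with probability at most $Nq^{-\Omega(n)}$, which is at most $1/M$ if K is large.

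On $\mathcal G\cap\mathcal F_T$, some admissible c, extended by zero outside T, has $W^{nN}(e+c)\ge q^{-\vartheta}$. Therefore

$$\Pr(\mathcal G\cap\mathcal F_T)\le q^\vartheta\sum_c\sum_{e\in\mathcal G}W^{nN}(e)\,W^{nN}(e+c).$$

Keep only the blockwise conditions of $\mathcal G$, so that the inner sum factors over blocks. A block outside T contributes at most $q^{-s-\gamma n}$. A block in T contributes at most $U_0^n(c_i)$. With $S_T$ formed from $G_0$, this gives

$$\Pr(\mathcal G\cap\mathcal F_T)\le q^{\vartheta-sN}\,q^{-\gamma n(N-|T|)}\,S_T .$$

The sum over large T is at most $4q^{\vartheta-m}(1+q^{-\gamma n})^N$, which is at most $8/M$ if K is large. By (12), the small sets contribute $q^{-\Omega(M)}$. The total failure probability is at most δ for large M.

*The classical statement.* Let $W_1$ be binary symmetric, and put $z=2\sqrt{W_1(0)W_1(1)}<1$. In the construction above, $s_1\ge nH(W_1)/2$. By property 1 of Lemma 8, every nonzero $c\in C$ has $|\mathcal T_c|\ge2^{s_1}/(4(n+1)^2)$. So c has weight at least ωn, where $\omega>0$ depends only on $W_1$.

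Choose an auxiliary full-support $W_2$ with $R_0>0$ and $H(W_2)<\frac\omega2\log(1/z)$. Use the resulting $L_1$ as a classical code. It has the stated dimension $nN-m_1$.

The only failure not counted above is $0\ne\hat e-e\in B^N$. In that case some block has a word $c\in B\setminus0$ with $W_1^n(e_i+c)\ge W_1^n(e_i)$. Since $|B|=2^{s_2}\le2^{nH(W_2)}$, the Bhattacharyya bound shows that this has probability at most

$$N\,2^{s_2}z^{\omega n}\le Nz^{\omega n/2}\le1/M$$

for large K. The margin $\Omega(M^{-1/2}\log M)$ absorbs it. ∎
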